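\documentclass[twocolumn,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Charge gap and bound triplet exciton in poly(phenylene)\\
at arbitrary chain length and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiscale argument based on spin reflection positivity is applied to the
Pariser-Parr-Pople model. It proves that the charge gap of an oligo-phenylene
exceeds the lowest triplet energy by an amount that does not vanish with chain
length, for all transfer integrals and any nonzero strength of the Ohno
interaction. We also prove that charge separation over long distances is
suppressed in this triplet. The inequalities extend to all alternant polymers
with an Ohno interaction.
\end{abstract}

\maketitle

The optical properties of the phenyl-based light emitting polymers depend on
whether their neutral excitations are bound electron-hole pairs. Bursill and
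Barford \cite{bb} studied this question for oligo-phenylenes with the density
matrix renormalisation group (DMRG). They assigned the four absorption peaks
and, by extrapolating in chain length, proposed that the low-lying states are
excitons beneath a continuum starting near 6.25 eV. They offered the position
of the continuum as a hypothesis, to be tested through particle-hole
separations. Effective-particle theories \cite{bbs} and DMRG studies of
related polymers \cite{later} have since supported the excitonic picture. All
of this evidence rests on extrapolation from finite chains or on
approximation. To our knowledge it has not even been proved that the infinite
polymer is an insulator at realistic parameters. In this paper we prove that
it is, that its lowest triplet lies strictly below the charge gap, and that
this state passes a separation test.

We work with the Pariser-Parr-Pople (P-P-P) Hamiltonian of Ref.~\cite{bb},
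which up to a constant is
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle\sigma}t_{ij}
\left[c_{i\sigma}^\dagger c_{j\sigma}+{\rm h.c.}\right]
+\frac12\sum_{ij}V_{ij}q_iq_j .
\end{equation}
Here $q_i=n_{i\uparrow}+n_{i\downarrow}-1$, and
$V_{ij}=U/\sqrt{1+(Ur_{ij}/e^2)^2}$ is the Ohno interaction, with
$e^2=14.397$ eV\,\AA. In Ref.~\cite{bb} $U=10.06$ eV, while $t_{ij}$ is
2.539 eV within a ring and 2.22 eV between rings.

Only three properties of the model are needed. First, the molecule is
alternant (bipartite), with real $t_{ij}$ and an even number $2\nu$ of atoms.
Second, it is a chain of units $x=1,\ldots,N$, in which bonds lie within a
unit or join adjacent units, and the $|t_{ij}|$ joining two adjacent units sum
to at most $t$. For poly(phenylene) the units are the rings and $t=2.22$ eV.
Third, $V$ is positive definite and
\begin{equation}
\rho V\rho\equiv\sum_{ij}V_{ij}\rho_i\rho_j\ \ge\
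\kappa\sum_{xx'}\frac{\rho_x\rho_{x'}}{1+|x-x'|}
\label{coulomb}
\end{equation}
for all real $\rho_i$, where $\rho_x$ is the total on unit $x$ and
$0<\kappa\le t$. We verify below that the Ohno interaction has this property
with $\kappa$ independent of $N$.

Let $E(Q,S_z)$ be the lowest energy with $2\nu+Q$ electrons and spin
projection $S_z$. The triplet energy \cite{triplet} and the charge gap are
\begin{align*}
E_T&=E(0,1)-E(0,0)\ \ge0,\\
E_G&=E(1,\tfrac12)+E(-1,\tfrac12)-2E(0,0).
\end{align*}
Thus $E_G$ is the cost of an electron and a hole on separate chains, and
$E_G-E_T$ is the triplet binding energy. Our main result is that, for every
$N$,
\begin{equation}
E_G-E_T\ge2\delta,\qquad \delta\ge t\,e^{-C(t/\kappa)^5},
\label{main}
\end{equation}
where $\delta$ depends only on $t$ and $\kappa$. Throughout, $C$ denotes an
absolute constant which may change from line to line.

Earlier rigorous results do not give Eq.~(\ref{main}). Tian \cite{tian} used
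Lieb's spin reflection positivity \cite{lieb} to bound the charge gap of
half-filled bipartite models from below by the spin gap, but with no uniform
margin, and the spin gap may itself vanish. The Gaussian domination of Kubo
and Kishi \cite{kk,miyao} supplies a margin equal to the charging energy of
the molecule, which is $O(N^{-1}\ln N)$. A charge gap is known for the uniform
Hubbard chain \cite{liebwu} and for band insulators with weak short-range
interactions \cite{weak}. Very recently Grover \cite{grover} proved one for
the Hubbard model on any graph, provided that $U$ exceeds $2(1+\sqrt2)$ times
the norm of the matrix $|t_{ij}|$. For phenyl rings this requires $U>24$ eV,
even before intersite interactions are added. Bosonisation predicts that a
$1/r$ interaction makes umklapp scattering strongly relevant \cite{boson}. Our
proof exploits the same physics, without a continuum limit or an expansion in
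the coupling.

We set $t=1$. For every integer $x$ let $Y_x$ be the total of the $q_i$ on
units $x'\le x$, so that $Y_x=0$ for $x\le0$ and $Y_x=Q$ for $x\ge N$. A
\emph{window} of level $k$ is a set $I$ of $2^k$ consecutive integers, which
may extend beyond the molecule, and $Y_I$ is the mean of $Y_x$ over $I$. When
$Q=1$, these means must pass from 0 to 1 somewhere along the chain. We shall
show that a mean near $\frac12$ costs energy, and that the place where it
occurs can be located more cheaply. There are four tools:

\begin{enumerate}

\item
\emph{Coulomb stiffness.} If $I$ and $I'$ are adjacent windows of level $k$,
and $D=Y_{I'}-Y_I=f\cdot q$, then
\begin{equation}
fV^{-1}f\le\frac{14\cdot2^k}{\kappa(k+1)} .
\label{stiff}
\end{equation}
To see this, take real charges $\rho$, put $y_x=\sum_{x'\le x}\rho_{x'}$, and
define $L_j\ge0$ by
\[
L_j^2=\sum_x(y_{x+j}-y_x)^2=\sum_{xx'}\rho_x\rho_{x'}(j-|x-x'|)_+ .
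\]
We have
\[
\frac1{1+|x|}=\sum_{j\ge1}\frac{2\,(j-|x|)_+}{j(j+1)(j+2)},
\]
since both sides vanish at infinity and have the same second differences for
$x\ge1$. Hence $\rho V\rho\ge(\kappa/3)\sum_jL_j^2/j^3$.

The triangle inequality gives $L_{j+j'}\le L_j+L_{j'}$. With $\ell=2^k$ and
$u=1,2,4,\ldots,\ell$, it follows that $L_\ell/\ell\le L_u/u$. Summing
$L_u^2\le2L_j^2+2L_{u-j}^2$ over $1\le j\le u$ gives
$uL_u^2\le4\sum_{j\le u}L_j^2$. Adding the resulting bounds for the $k+1$
values of $u$,
\[
(k+1)\frac{L_\ell^2}{\ell^2}\le\frac{32}7\sum_j\frac{L_j^2}{j^3}
\le\frac{14}\kappa\,\rho V\rho .
\]
Finally $(f\cdot\rho)^2\le L_\ell^2/\ell$ by the Schwarz inequality, and the
choice $\rho=V^{-1}f$ gives Eq.~(\ref{stiff}).

\item
\emph{Positivity.} Following Lieb \cite{lieb}, we replace $c_{i\downarrow}$ by
$\pm c_{i\downarrow}^\dagger$, with opposite signs on the two sublattices. A
state becomes a matrix $W$ on the Fock space of spinless fermions, with
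$\langle W,W'\rangle={\rm Tr}\,W^\dagger W'$. The hopping acts as $KW+WK$,
where $K$ is the spinless hopping operator, and $q_iW=[\hat n_i,W]$. The block
$(a,b)$, with $a$ particles in the row index and $b$ in the column index, has
$Q=a-b$ and $S_z=\frac12(a+b)-\nu$. Let $e_a$ be the lowest energy in the
block $(a,a)$, and define
\[
G={\cal H}-\tfrac12(e_a+e_b)\quad\text{on the block }(a,b).
\]
This amounts to replacing $K$ by $\tilde K=K-\frac12e_a$ on the $a$-particle
space. The map $W\to W^\dagger$ commutes with $G$ and reverses every $q_i$.

For a piecewise constant field $h(\tau)$, let ${\cal T}[h]$ be the propagator
of $\dot\psi=(-G+ih\cdot q)\psi$ over a time $T$. In a Trotter step of length
$\Delta$ we write
\[
e^{-\Delta qVq/2+i\Delta h\cdot q}
=\int\gamma(\xi-\Delta h)\,e^{i\xi\cdot q}\,d\xi ,
\]
where $\gamma$ is the centred Gaussian density of covariance $\Delta V$. This
also holds for complex $h$. At fixed $\xi$ the full step is
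$W\to\Lambda W\Lambda^\dagger$, with
$\Lambda=e^{-\Delta\tilde K}e^{i\xi\cdot\hat n}$. So for positive
(semidefinite) matrices $P$ and $M$,
\begin{equation}
\langle P,{\cal T}[h]M\rangle=\lim_{\Delta\to0}\int F(\xi)
\prod_l\gamma(\xi_l-\Delta h_l)\,d\xi_l ,
\label{hs}
\end{equation}
where $F\ge0$ does not depend on $h$. In particular ${\cal T}[h]$ preserves
positivity for real $h$, as does $e^{if\cdot q}$ for real $f$.

Split a Hermitian matrix into its positive and negative parts, $W=P-M$ with
$PM=0$. The function $\langle P,e^{-TG}M\rangle$ is nonnegative and vanishes
at $T=0$, so $\langle P,GM\rangle\le0$. With $|W|=P+M$ this gives
\begin{align}
\langle|W|,G|W|\rangle&\le\langle P,GP\rangle+\langle M,GM\rangle\nonumber\\
&\le\langle W,GW\rangle .
\label{parts}
\end{align}
If $W$ lies in a block with $a\ne b$, then $|W+W^\dagger|$ is block diagonal.
Since $G\ge0$ on the diagonal blocks, Eq.~(\ref{parts}) shows that $G\ge0$
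everywhere. This is Tian's inequality. It makes ${\cal T}[h]$ a contraction
for real $h$.

\item
\emph{Gaussian shifts.} For real $h$,
\[
\gamma(\xi-\Delta h)^2=\gamma(\xi)\,\gamma(\xi-2\Delta h)\,e^{\Delta hV^{-1}h}.
\]
Let $P$ and $M$ be positive with norm at most 1, so that
$\langle P,{\cal T}[2h]M\rangle\le1$. The Schwarz inequality in Eq.~(\ref{hs})
then gives
\begin{equation}
\langle P,{\cal T}[h]M\rangle\le\langle P,e^{-TG}M\rangle^{1/2}\,
e^{\frac12\int hV^{-1}h\,d\tau}.
\label{shift}
\end{equation}
For a constant imaginary field $h=ig$, taking absolute values in
Eq.~(\ref{hs}) gives instead
$|\langle P,e^{-T(G+g\cdot q)}M\rangle|\le e^{TgV^{-1}g/2}$. Every matrix is a
combination of four positive ones, so letting $T\to\infty$ yields
$G+g\cdot q\ge-\frac12gV^{-1}g$. Optimising over multiples $g$ of $f$, we
recover Gaussian domination \cite{kk,miyao}: in any normalised state,
\begin{equation}
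\langle f\cdot q\rangle^2\le2\,(fV^{-1}f)\,\langle G\rangle .
\label{gd}
\end{equation}

\item
\emph{Localisation.} The only terms of $G$ that fail to commute with the $Y$'s
are the hops $A_x+A_x^\dagger$ between units $x$ and $x+1$. Here $A_x$ raises
$Y_x$ by one, changes no other $Y$, and has norm at most 2. Let
$Z=\sum_x\alpha_xY_x$. For a real function $\chi(Z)$,
\begin{multline}
\chi A_x\chi-\tfrac12\{\chi^2,A_x\}\\
=-\tfrac12A_x\,[\chi(Z+\alpha_x)-\chi(Z)]^2 .
\label{comm}
\end{multline}
Suppose that $\sum_j\chi_j^2=1$ and that the vector $(\chi_j)$ has Lipschitz
constant $\lambda$. We obtain a lattice form of the standard localisation
estimate \cite{ims},
\begin{equation}
\sum_j\chi_jG\chi_j\le G+2\lambda^2\sum_x\alpha_x^2 .
\label{ims}
\end{equation}

\end{enumerate}

We use Eq.~(\ref{ims}) in three ways. First, the choice
$\chi=(\cos Z,\sin Z)$, together with $e^{iZ}Ge^{-iZ}\ge0$, gives
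\begin{equation}
e^{-iZ}Ge^{iZ}\le2G+4\sum_x\alpha_x^2 .
\label{twist}
\end{equation}

Second, take $\chi=(\cos\theta,\sin\theta)$, where $\theta$ rises linearly
from 0 to $\pi/2$ on $z\le Z\le z+w$ and is constant elsewhere. The support of
a state is the set of occupation configurations on which it is nonzero. From
any normalised $W$ we obtain a normalised state, proportional to one of the
$\chi_jW$, on whose support either $Z>z$ throughout or $Z<z+w$ throughout. Its
support lies within that of $W$, and $\langle G\rangle$ has increased by at
most
\begin{equation}
5w^{-2}\sum_x\alpha_x^2 .
\label{cost}
\end{equation}
We call this operation a \emph{test} of $Z$ on $[z,z+w]$.

Third, let $D$ be as in Eq.~(\ref{stiff}). For each integer $j$ take
$\chi_j=\cos[\pi(D-jw)/2w]$ on $|D-jw|\le w$, and zero elsewhere. In each
normalised piece $\chi_jW$ the variance of $D$ is at most $w^2$, and its mean
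obeys Eq.~(\ref{gd}). Averaging over the pieces, with
$w^2=[\kappa(k+1)]^{-1/2}$, we find
\begin{equation}
\langle D^2\rangle\le\frac{281}{\sqrt{\kappa(k+1)}}
+\frac{28\cdot2^k\langle G\rangle}{\kappa(k+1)} .
\label{second}
\end{equation}

The central step is to show that a window mean cannot sit at a half-integer
without an energy cost.

\medskip\noindent
\emph{Lemma.} Let $\epsilon=\exp(-5\times10^{10}/\kappa)$, and let $I$ be a
window of level $p\ge1$. Every normalised state with
$\langle G\rangle\le\epsilon2^{-p}$ has
$\langle\cos2\pi Y_I\rangle\ge-\frac13$.
\medskip

Let $\Omega=e^{2\pi iY_I}$, a twist of Lieb-Schultz-Mattis type \cite{lsm}.
Both $G$ and $\cos2\pi Y_I$ are self-adjoint and preserve Hermiticity, so
their expectation values are sums of contributions from the Hermitian and
anti-Hermitian parts of the state. Write either part (dividing the second by
$i$) as $P-M$ \cite{credit}. Then $P$ and $M$ have norm at most 1,
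$\langle P,M\rangle=0$, and by Eq.~(\ref{parts}) both $\langle P,GP\rangle$
and $\langle M,GM\rangle$ are at most $\epsilon2^{-p}$. Since $\Omega$
preserves positivity, this part contributes at least
$-\langle P,\Omega M\rangle-\langle M,\Omega P\rangle$ to
$\langle\cos2\pi Y_I\rangle$. It therefore suffices to prove
$\langle P,\Omega M\rangle\le\frac1{12}$ for every such pair.

We build $\Omega$ by expanding a twist from a single cut. Choose windows
$I_0\subset I_1\subset\dots\subset I_p=I$, each a half of the next, and put
\begin{align*}
X_k&=2\pi(Y_{I_k}-Y_{I_{k-1}})=f_k\cdot q,\\
S_k&=\exp(-s\tau_kG+iX_k),\qquad\tau_k=2^k/\sqrt{kp},\\
\Phi(s)&=\langle P,S_p\cdots S_1M\rangle .
\end{align*}
Because $Y_{I_0}$ is an integer, $e^{2\pi iY_{I_0}}=1$ and
$\Phi(0)=\langle P,\Omega M\rangle$. The operator $X_k$ is $\pi$ times the
difference of two adjacent means of level $k-1$, so Eq.~(\ref{stiff}) gives
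$f_kV^{-1}f_k\le70\cdot2^k/(\kappa k)$. We also note that
\begin{equation}
\sum_{k=p-j+1}^p\sqrt{p/k}\le2\sqrt p\,\bigl(\sqrt p-\sqrt{p-j}\bigr)\le2j .
\label{sum}
\end{equation}
For $s>0$ the product of the $S_k$ is a propagator ${\cal T}[h]$, whose $k$th
stage lasts for a time $s\tau_k$ and has $h=f_k/(s\tau_k)$. We estimate it in
three steps.

\begin{enumerate}

\item
\emph{Fast expansion.} Let $\psi(\tau)$ be the evolved $M$. Let $\Theta(\tau)$
interpolate linearly from $2\pi Y_{I_{k-1}}$ to $2\pi Y_{I_k}$ during stage
$k$. Then $\phi=e^{-i\Theta}\psi$ satisfies $\phi(0)=M$ and
$\dot\phi=-G_\tau\phi$, where $G_\tau=e^{-i\Theta}Ge^{i\Theta}\ge0$.
Completing the square,
\begin{align*}
\frac d{d\tau}\|\phi-M\|^2
&=2\,{\rm Re}\langle M,G_\tau\phi\rangle-2\langle\phi,G_\tau\phi\rangle\\
&\le\tfrac12\langle M,G_\tau M\rangle .
\end{align*}
In stage $k$, $\Theta/2\pi$ is an average of the $Y_x$ with weights at most
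$2^{1-k}$. By Eq.~(\ref{twist}),
\[
\langle M,G_\tau M\rangle\le2\epsilon2^{-p}+32\pi^22^{-k}\le320\cdot2^{-k}.
\]
Integrating with Eq.~(\ref{sum}) gives $\|\phi-M\|^2\le320s$ at the final
time, when $\psi=\Omega\phi$. Hence
\begin{equation}
|\Phi(s)-\Phi(0)|\le\sqrt{320\,s} .
\label{fast}
\end{equation}

\item
\emph{Slow expansion.} Let $s\ge s_0=10^4/\kappa$, and define
$b_j=\langle P,S_{p-j}\cdots S_1M\rangle\ge0$, so that $b_p=0$ and
$b_0=\Phi(s)$. For $j<j'\le p$, the stages $p-j'<k\le p-j$ last for a time
$T\le s2^{p-j+1}$. By Eq.~(\ref{sum}) they have
\[
\tfrac12\int hV^{-1}h\,d\tau\le\frac{70j'}{\kappa s}\le\frac{j'\ln2}{64}.
\]
Moreover,
\[
\|(1-e^{-TG})P\|^2\le T\langle P,GP\rangle\le2s\epsilon2^{-j}.
\]
We apply Eq.~(\ref{shift}) to these stages, with the positive matrix
$S_{p-j'}\cdots S_1M$ in place of $M$, and obtain
\begin{equation}
b_j\le2^{j'/64}\left[b_{j'}+(2s\epsilon2^{-j})^{1/2}\right]^{1/2}.
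\label{rec}
\end{equation}
Let $\mu$ be the integer with $2^{-\mu-1}<2s\epsilon\le2^{-\mu}$. If
$\mu\ge8$, downward induction gives $b_j\le2^{-(j+\mu)/8}$. Indeed, for $j<p$
choose $j'=\min(p,4j+3\mu)$. Then $b_{j'}\le2^{-(j+\mu)/2}$, and
Eq.~(\ref{rec}) gives
\[
b_j\le2^{1/2-3(j+\mu)/16}\le2^{-(j+\mu)/8}.
\]
Thus $\Phi(s)\le2(2s\epsilon)^{1/8}$. If $\mu<8$ the same bound follows from
$\Phi(s)\le1$. In either case
\begin{equation}
0\le\Phi(s)\le(1+s)\,\epsilon^{1/8}\qquad(s\ge s_0).
\label{slow}
\end{equation}

\item
\emph{Continuation from slow to fast.} The function $\Phi$ is entire. Since
$G\ge0$, each $S_k$ is a contraction for ${\rm Re}\,s\ge0$, and $|\Phi|\le1$
there. Put $s=s_0\sin\zeta$. On the strip $0\le{\rm Re}\,\zeta\le\pi/2$ the
function $\Phi(s)/(1+s)$ is analytic and bounded by 1. On the right-hand edge
$s$ is real and at least $s_0$, so the bound there is $\epsilon^{1/8}$. The
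point $s_1=10^{-5}$ corresponds to a real $\zeta\ge10^{-9}\kappa$, and
Hadamard's three-lines theorem gives
\[
|\Phi(s_1)|\le(1+s_1)\,e^{-50/(4\pi)}<0.019 .
\]
By Eq.~(\ref{fast}), $\Phi(0)<0.019+0.057<\frac1{12}$. This proves the Lemma.

\end{enumerate}

Eqs.~(\ref{fast}) and (\ref{slow}) are both uniform in $p$ because of the
factor $1/(k+1)$ in Eq.~(\ref{stiff}). This factor comes from the $1/r$ tail
of the interaction.

The Lemma does not yet give a gap, since a delocalised charge is unlikely to
be found in any given window. Testing every window would cost an extensive
energy. We use instead a binary search, whose costs form a geometric series.

\medskip\noindent
\emph{Proposition.} There is an integer $1\le n\le C\kappa^{-5}$, depending
only on $\kappa$, with the following property. If $Y_I\ge\frac12$ on the
support of a normalised state, for some window $I$ of level at least $n$, then
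$\langle G\rangle\ge\delta\equiv2^{-n}$.
\medskip

Suppose that $\langle G\rangle<2^{-n}$, with $n$ to be fixed below. For
$k\ge n$ let $\eta_k=\frac1{10}(\frac34)^{k-n}$. Call a window $J$ of level
$k$ \emph{low} if $Y_J\le\frac12+\eta_k$ on the support of the current state,
and \emph{high} if $Y_J\ge\frac12-\eta_k$ there. A window may be both. Tests
only shrink the support, so they preserve these properties.

\begin{enumerate}

\item
Let $I$ have level $k$, and let $I'$ be the adjacent window of the same level
on its left. Test $Y_{I'}$ on $[\frac12,\frac12+\eta_k]$. Either $I'$ is low,
or $Y_{I\cup I'}\ge\frac12$ and we repeat the step with $I\cup I'$. Eventually
$I'$ lies in $x\le0$, where $Y_x=0$. The process therefore ends with a low
window adjacent to a high window of the same level. By Eq.~(\ref{cost}) the
test at level $k$ costs at most $5/(2^k\eta_k^2)$.

\item
Given such a pair at level $k+1>n$, test the mean of each of the four halves
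on $[\frac12+\eta_{k+1},\frac12+\eta_k]$ and on
$[\frac12-\eta_k,\frac12-\eta_{k+1}]$. A half that is not low then has mean
above $\frac12+\eta_{k+1}$ throughout the support. One that is not high has
mean below $\frac12-\eta_{k+1}$. Hence every half is low or high, the low
parent has a low half, and the high parent has a high half. Some two adjacent
halves therefore form a low-high pair at level $k$. The eight tests have
$w=\eta_k/4$, and together cost at most $640/(2^k\eta_k^2)$.

\item
Repeating step 2, we reach a state $W$ with adjacent windows $J$ (low) and
$J'$ (high) of level $n$. Since
$\sum_{k\ge n}(2^k\eta_k^2)^{-1}=900\cdot2^{-n}$, this state has
$\langle G\rangle\le10^6\,2^{-n}$. On its support,
\[
|Y_J-\tfrac12|\le\tfrac1{10}+|Y_{J'}-Y_J| .
\]

\item
Let $m=\lceil\log_2(10^6/\epsilon)\rceil\le C/\kappa$. Halve $J$ a further $m$
times, without testing, to obtain a window $J_*$ of level $p=n-m$. Each
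halving changes the mean by $\pm D/2$, where $D$ is a difference of adjacent
means. If $n\ge2m$ and $\kappa n\ge2$, Eq.~(\ref{second}) gives
$\|DW\|\le C(\kappa n)^{-1/4}$ for these $m$ differences and for
$Y_{J'}-Y_J$. Hence
\[
\|(Y_{J_*}-\tfrac12)W\|\le\tfrac1{10}+C(m+1)(\kappa n)^{-1/4}.
\]
Choosing $n$ to be a sufficiently large absolute multiple of $\kappa^{-5}$,
rounded up, meets both conditions and makes the right-hand side at most 0.15.
Then
\[
\langle\cos2\pi Y_{J_*}\rangle\le-1+2\pi^2(0.15)^2<-\tfrac12 .
\]
But $\langle G\rangle\le\epsilon2^{-p}$, which contradicts the Lemma. This
proves the Proposition.

\end{enumerate}

It remains to check that the Ohno interaction satisfies Eq.~(\ref{coulomb})
uniformly in $N$. We assume that the atoms have a minimum separation, and that
those of unit $x$ lie within a bounded distance of the point $xd$ on a
straight axis, where $d$ is the repeat length. With $r_0=e^2/U$,
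\[
V_{ij}=\frac{2e^2}{\sqrt\pi}\int_0^\infty
\exp(-u^2r_0^2)\exp(-u^2r_{ij}^2)\,du .
\]
Each matrix $\exp(-u^2r_{ij}^2)$ is positive semidefinite. For $u$ above a
threshold independent of $N$, its off-diagonal row sums are below $\frac12$,
so its eigenvalues exceed $\frac12$. Hence $V\ge v>0$ uniformly in $N$.

Next let $V^0_{ij}=e^2/[d(1+|x-x'|)]$ for atoms in units $x$ and $x'$. Since
$r_{ij}-d|x-x'|$ is bounded, $V_{ij}-V^0_{ij}=O[(1+|x-x'|)^{-2}]$. The
absolute row sums of this difference are bounded by some $B$ independent of
$N$, so $V\ge V^0-B$. Combining the two bounds gives $(v+B)V\ge vV^0$. This is
Eq.~(\ref{coulomb}), with $\kappa=\min\{t,\,ve^2/[d(v+B)]\}$. The argument
holds for every $U>0$ and $e^2>0$, and so allows any dielectric constant.

We can now draw the physical conclusions, beginning with the binding energy.
In the block $(\nu+1,\nu)$ every window in $x\ge N$ has $Y_I=1$. The
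Proposition therefore gives
\[
E(1,\tfrac12)\ge\tfrac12\left[E(0,0)+E(0,1)\right]+\delta .
\]
Taking adjoints shows that $E(-1,\frac12)=E(1,\frac12)$, and Eq.~(\ref{main})
follows. In particular $E_G\ge2\delta$ for all $N$. At the parameters of
Ref.~\cite{bb}, poly(phenylene) is thus an insulator, and its lowest triplet,
labelled $1^3B_{1u}^+$ in that work, does not merge with the charge gap as
$N\to\infty$.

Boman and Bursill \cite{boman} have cautioned that a state's position relative
to the charge gap need not decide whether it is spatially bound. We therefore
examine charge separation directly. An electron and a hole on opposite sides
of a window give $|Y_I|=1$. For a free pair this has a probability of order
one for any central window much shorter than the chain. By contrast, in the
ground state and the lowest triplet every window of length $R=2^k$ satisfies
\begin{equation}
{\rm Prob}\left(|Y_I|\ge\tfrac34\right)\le8\cdot2^{-\sqrt{\delta R/t}/16},
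\label{confine}
\end{equation}
uniformly in $N$. The same holds for any neutral eigenstate within $\delta/2$
of the lowest energy at its value of $S_z$.

The proof is an estimate of Agmon type \cite{ims}, again with $t=1$. We may
assume that $R\ge2^n$, since otherwise the bound exceeds 1. Let $GW=EW$ with
$E\le\delta/2$, and put $\Pi(z)={\rm Prob}(Y_I\ge z)$ and
$w=4/\sqrt{\delta R}\ge1/R$. For $z\ge\frac12$ let $\chi(Y_I)$ rise linearly
from 0 to 1 on $[z,z+w]$ and be constant elsewhere. The Proposition, applied
to $\chi W$, gives
\begin{align*}
\tfrac12\delta\,\Pi(z+w)&\le\langle\chi W,(G-E)\chi W\rangle\\
&=\left\langle\chi G\chi-\tfrac12\{\chi^2,G\}\right\rangle .
\end{align*}
By Eq.~(\ref{comm}), only the cuts $x\in I$ contribute to the last expression.
Each contribution has norm at most $2/(wR)^2$, and connects only
configurations with $Y_I\ge z-w$. Hence
\[
\Pi(z+w)\le\frac4{\delta w^2R}\,\Pi(z-w)=\tfrac14\,\Pi(z-w).
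\]
Iterating $\lfloor1/(8w)\rfloor$ times, at $z=\frac12,\frac12+2w,\ldots$,
gives $\Pi(\frac34)\le4\cdot2^{-\sqrt{\delta R}/16}$. The same argument for
$W^\dagger$ controls the opposite sign of $Y_I$, and Eq.~(\ref{confine})
follows.

No use has been made of translation invariance, of a H\"uckel band gap, or of
the size of the transfer integrals within a unit. The inequalities therefore
also hold for phenylenes with arbitrary torsion angles, for
poly(phenylenevinylene), and for polyenes with or without bond alternation.
They cover polyacenes and carbon nanotubes of any fixed circumference as well.
For nominally metallic tubes, Eq.~(\ref{main}) establishes within the P-P-P
model the Mott gap predicted in Ref.~\cite{boson}.

The results have two main limitations. First, our $\delta$ is far too small to
be compared with experiment. It settles whether the gap and the binding
survive in the infinite chain, but it does not sharpen any transition energy
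of Ref.~\cite{bb}. Second, positivity singles out the lowest neutral state at
each $S_z$. We have not proved that the optically active $1^1B_{1u}^-$ singlet
is bound, nor that the continuum begins at 6.25 eV. Those statements still
rest on numerical evidence.

To summarise, we have proved that the P-P-P model of poly(phenylene) has a
charge gap and a bound triplet exciton at every chain length, with bounds that
are uniform in the length. No restriction is placed on the ratio of
interaction to hopping, so the proof includes the intermediate coupling of
real conjugated polymers, which the weak and strong coupling theorems do not
reach. It relies on spin reflection positivity, the integrality of the charge
and the $1/r$ tail of the Coulomb interaction, and applies equally to other
alternant polymers.

\begin{thebibliography}{99}
\bibitem{triplet}
For oligo-phenylenes $E(0,1)$ is attained by a state of total spin 1, by the
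argument of Ref.~\cite{lieb}. In the matrix notation of the text,
Eq.~(\ref{parts}) provides a positive minimiser $W$ in the block
$(\nu+1,\nu+1)$. Since $V>0$, the eigenvalue equation makes the kernel of $W$
invariant under every $\hat n_i$ and under $K$. The molecule is connected, so
the kernel is trivial. Thus $W$ overlaps $|\varphi\rangle\langle\varphi|$,
where $\varphi$ fills the bonding orbitals of the double bonds of a Kekul\'e
structure and one of their antibonding orbitals. This matrix represents a pure
triplet, so $W$ has a nonzero triplet component, which has the same energy.
\end{thebibliography}

\end{document}
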